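# A short deterministic proof of Steiner's criterion for logarithmic Sobolev inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Steiner extended the Bakry–Émery criterion to potentials that are not uniformly convex, using stochastic flows, Girsanov's theorem and a matrix-valued Feynman–Kac formula. We prove his theorem, with the same constant, by multiplying Bochner's identity by a weight and integrating by parts. The proof takes about a page, including the control of the terms at infinity. It uses no stochastic analysis and no gradient bound for the semigroup. The same argument removes two of the hypotheses and allows matrix weights, an extension Steiner left open.

## 1. Introduction

Let $V\in C^2(\mathbb R^d)$, and let $\mu\propto e^{-V}dx$ be a probability measure. Write
$$L=\Delta-\nabla V\cdot\nabla,\qquad H=\nabla^2V,\qquad \rho(x)=\text{the smallest eigenvalue of }H(x).$$
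Integrals over $\mathbb R^d$ are taken with respect to $\mu$, and $\operatorname{Ent}(g)=\int g\log g-(\int g)\log\int g$. For matrices, $\langle\cdot,\cdot\rangle$ and $|\cdot|$ are the Hilbert–Schmidt inner product and norm.

The main theorem of [St] is the following.

**Theorem A** (Steiner [St, Theorem 3.7]). *Let $a>0$ be smooth, with $a$, $a^{-1}$ and $|\nabla a|$ bounded. Suppose that*
$$\kappa_a:=\inf_{\mathbb R^d}\{2\rho-aL(a^{-1})\}>0 .$$
*Then for all $f\in C_c^\infty(\mathbb R^d)$,*
$$\operatorname{Ent}(f^2)\le \frac{4\|a\|_\infty\|a^{-1}\|_\infty}{\kappa_a}\int|\nabla f|^2 .$$

Steiner also assumes throughout that $\rho$ is bounded below. We will not need this.

### Previous work

The case $a=1$ is the theorem of Bakry and Émery [BE]. Steiner's approach builds on the intertwining method of Bonnefont and Joulin [BJ] and of Arnaudon, Bonnefont and Joulin [ABJ].

Steiner's is the only proof of Theorem A that I know in the literature. It differentiates the Langevin diffusion with respect to its starting point. It then passes to a second diffusion by Itô's formula and Girsanov's theorem, which gives a representation of $\nabla e^{tL}f$ [St, Theorem 3.3]. It concludes with the Cauchy–Schwarz inequality on path space, a Grönwall estimate for a matrix-valued process, and the invariant measure of the second diffusion.

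Two other known results could be used to shorten this.

* The first is the estimate
$$|\nabla e^{tL}f|(x)\le \mathbb E_x\Big[e^{-\int_0^t\rho(X_s)ds}\,|\nabla f|(X_t)\Big]$$
for the Langevin diffusion $X$; see Braun, Habermann and Sturm [BHS] and Cattiaux, Fathi and Guillin [CFG, §2]. Quoting it moves the work into its proof, which in [CFG] uses stochastic flows or coupling.
* The second is a bound on the time derivative of a Fisher information with a space-dependent matrix weight, due to Cattiaux, Guillin, Monmarché and Zhang [CGMZ, §2]. They use it to prove hypocoercivity, assuming a weighted log-Sobolev inequality. The formal computation behind our proof is a special case of theirs. They justify it by appeal to separate estimates on the growth of the derivatives of the solution.

We quote neither result.

### What is new

We prove the following weighted inequality directly.

**Theorem 1.** *Let $w\ge0$ be a $C^2$ function, with $w$ and $|\nabla w|$ bounded, such that*
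$$2\rho w-Lw\ge1. \tag{1}$$
*Then for all $f\in C_c^\infty(\mathbb R^d)$,*
$$\operatorname{Ent}(f^2)\le4\int w\,|\nabla f|^2. \tag{2}$$

**Theorem 1 implies Theorem A.** Take $w=\|a\|_\infty/(\kappa_a a)$. Then $\|w\|_\infty=\|a\|_\infty\|a^{-1}\|_\infty/\kappa_a$, the gradient $\nabla w=-w\nabla a/a$ is bounded, and
$$2\rho w-Lw=w\,\big(2\rho-aL(a^{-1})\big)\ge\kappa_aw\ge1 .\qquad\blacksquare$$

The proof of Theorem 1 follows the entropy dissipation scheme of [BE], with two observations.

1. Condition (1) is the adjoint of the differential inequality satisfied by the Fisher information density along the heat flow. So one integration by parts replaces the whole probabilistic construction.
2. Adding $\varepsilon/2$ times the variance to the entropy produces a dissipation term that absorbs the cutoff error. So the integration by parts needs no a priori bound on the derivatives of the solution.

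Section 2 contains the complete proof. Section 3, which is not needed for Theorem A, gives two further results. It allows matrix weights, as asked for in [St, Remark 3.8], and it removes the bound on $|\nabla a|$. We bypass Steiner's representation formula, and we do not discuss his variant for monotone test functions.

## 2. Proof of Theorem 1

### The heat flow

Let $H^1(\mu)$ be the space of $g\in L^2(\mu)$ with weak gradient in $L^2(\mu)$. Realize $L$ as the self-adjoint generator of the Dirichlet form $\int|\nabla g|^2$ on $H^1(\mu)$. If $u_0\in H^1(\mu)$ and $u_0\ge\varepsilon$, then $u=u_t=e^{tL}u_0$ has the following textbook properties. They hold with no curvature assumption; references are in the appendix.

* **(F1)** $u_t\ge\varepsilon$.
* **(F2)** As a map into $H^1(\mu)$, $t\mapsto u_t$ is continuous on $[0,\infty)$ and smooth on $(0,\infty)$. It satisfies $\int g\,\partial_tu=-\int\nabla g\cdot\nabla u$ for all $g\in H^1(\mu)$, and $u_t\to\int u_0$ in $L^2(\mu)$ as $t\to\infty$.
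* **(F3)** For $t>0$, the map $t\mapsto u_t$ is smooth into $W^{3,r}_{\rm loc}$ for every $r<\infty$, and $\partial_tu=Lu$.

By (F3), the pointwise identities below hold almost everywhere, and we may integrate by parts against compactly supported functions. If $V$ is smooth, then so is $u$, and the identities are classical.

Fix $f\in C_c^\infty$ and $\varepsilon>0$. Start the flow at $u_0=f^2+\varepsilon$, and set
$$q=q_t=\Big(\frac1u+\varepsilon\Big)|\nabla u|^2 .$$

### Step 1: the entropy is at most the integral of $q$

Let $\Phi(s)=s\log s+\varepsilon s^2/2$. Since $\Phi''(s)=1/s+\varepsilon$ is bounded on $[\varepsilon,\infty)$, we may take $g=\Phi'(u)$ in (F2). This gives $\frac d{dt}\int\Phi(u)=-\int q$. Hence
$$E:=\int_0^\infty\!\!\int q\;dt=\int\Phi(u_0)-\Phi\Big(\int u_0\Big)=\operatorname{Ent}(u_0)+\frac\varepsilon2\operatorname{Var}(u_0)<\infty. \tag{3}$$

### Step 2: Bochner's identity

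Put
$$p=\nabla u,\qquad A=\nabla^2u,\qquad B=A-\frac{pp^T}{u},\qquad D=\varepsilon|A|^2+\frac{|B|^2}{u}.$$
Differentiating $\partial_tu=Lu$ gives $(L-\partial_t)p=Hp$. Therefore
$$(L-\partial_t)|p|^2=2\,p\cdot Hp+2|A|^2,\qquad (L-\partial_t)\frac1u=\frac{2|p|^2}{u^3},\qquad 2\,\nabla\frac1u\cdot\nabla|p|^2=-\frac{4\,p\cdot Ap}{u^2}.$$
Since $|B|^2=|A|^2-2\,p\cdot Ap/u+|p|^4/u^2$, the product rule yields
$$(L-\partial_t)q=2\Big(\frac1u+\varepsilon\Big)\,p\cdot Hp+2D\ \ge\ 2\rho q+2D. \tag{4}$$

We also have
$$\nabla q=Cp,\qquad\text{where } C=\Big(\frac1u+2\varepsilon\Big)A+\frac Bu .$$
As $u\ge\varepsilon$, both $|A|$ and $|B|/u$ are at most $\sqrt{D/\varepsilon}$. Also $|p|\le\sqrt{q/\varepsilon}$. Thus
$$|\nabla q|\le K\sqrt{Dq},\qquad K=\varepsilon^{-2}+\varepsilon^{-1}+2. \tag{5}$$
This bound is the reason for the extra term $\varepsilon|\nabla u|^2$ in $q$.

### Step 3: integration by parts

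Multiply (1) by $q$, multiply (4) by $w$, and add. The curvature cancels, leaving
$$q+\partial_t(wq)\le wLq-qLw-2wD. \tag{6}$$

Choose a smooth cutoff $0\le\chi\le1$ with $\chi=1$ for $|x|\le R$, $\chi=0$ for $|x|\ge3R$, and $|\nabla\chi|\le1/R$. Integrating (6) against $\chi^2$ gives
$$\int\chi^2q+\frac d{dt}\int\chi^2wq\ \le\ \int2\chi\nabla\chi\cdot(q\nabla w-w\nabla q)-2\int\chi^2wD .$$
By (5), $2\chi|\nabla\chi||\nabla q|\le\chi^2D+K^2q/R^2$. So the right-hand side is at most $\eta_R\int q$, where
$$\eta_R=\frac{2\|\nabla w\|_\infty}{R}+\frac{K^2\|w\|_\infty}{R^2}.$$

Now integrate in time. We have $wq\ge0$, and $q_t\to q_0$ in $L^1(\mu)$ as $t\to0$ by (F1) and (F2). Hence
$$\int_0^\infty\!\!\int\chi^2q\;dt\le\int wq_0+\eta_RE .$$
Letting $R\to\infty$ gives $E\le\int wq_0$. By (3) and $u_0=f^2+\varepsilon$,
$$\operatorname{Ent}(f^2+\varepsilon)\le\int wq_0\le4\int(1+\varepsilon f^2)\,w\,|\nabla f|^2 .$$
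Letting $\varepsilon\to0$ proves Theorem 1, and with it Theorem A. $\blacksquare$

## 3. Two extensions

We keep the notation of Section 2.

### 3.1 Matrix weights

Steiner asks for a version of Theorem A with $a$ replaced by $\operatorname{diag}(a_1,\dots,a_d)$, and notes that his proof does not extend to this case [St, Remark 3.8]. The proof above does. Here $L$ acts on matrices entry by entry.

**Theorem 2.** *Let $W$ be a $C^2$ field of symmetric positive semidefinite matrices, bounded and with bounded first derivatives. Suppose that*
$$HW+WH-LW\succeq I .$$
*Then $\operatorname{Ent}(f^2)\le4\int\nabla f\cdot W\nabla f$ for all $f\in C_c^\infty(\mathbb R^d)$.*

*Proof.* Let $Q=(1/u+\varepsilon)\,pp^T$, so that $Q\succeq0$ and $\operatorname{tr}Q=|Q|=q$. We have
$$(L-\partial_t)(pp^T)=Hpp^T+pp^TH+2A^2,\qquad 2\,\nabla\frac1u\cdot\nabla(pp^T)=-\frac2{u^2}\,(App^T+pp^TA).$$
As in Step 2, the product rule gives
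$$(L-\partial_t)Q=HQ+QH+2\varepsilon A^2+\frac2uB^2 .$$
Pair this identity with $W$, and pair the hypothesis with $Q$. With $D_W=\varepsilon|AW^{1/2}|^2+|BW^{1/2}|^2/u$, we obtain the analogue of (6):
$$q+\partial_t\langle W,Q\rangle\le\langle W,LQ\rangle-\langle LW,Q\rangle-2D_W .$$
The integral of the right-hand side against $\chi^2$ is
$$\sum_k\int2\chi\,\partial_k\chi\,\big(\langle\partial_kW,Q\rangle-\langle W,\partial_kQ\rangle\big)-2\int\chi^2D_W. \tag{7}$$
Direct differentiation gives $\langle W,\partial_kQ\rangle=(CWp)_k$. As in (5),
$$|CWp|\le|CW^{1/2}|\,|W^{1/2}p|\le K\sqrt{\|W\|_\infty D_W\,q}.$$
So (7) is at most $\big(2\|\nabla W\|_\infty/R+K^2\|W\|_\infty/R^2\big)\int q$. Integrating in time and letting $R\to\infty$ gives
$$\operatorname{Ent}(f^2+\varepsilon)\le E\le\int\langle W,Q_0\rangle\le4\int(1+\varepsilon f^2)\,\nabla f\cdot W\nabla f .$$
Let $\varepsilon\to0$. $\blacksquare$

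In particular, let $a_1,\dots,a_d$ be positive and smooth, with $a_i$, $a_i^{-1}$ and $|\nabla a_i|$ bounded. Put $M=\operatorname{diag}(a_i^{-1})$, and suppose that $HM+MH-LM\succeq\kappa M$ for some $\kappa>0$. Theorem 2 with $W=\kappa^{-1}\max_i\|a_i\|_\infty\,M$ gives a log-Sobolev inequality with constant
$$\frac4\kappa\,\max_i\|a_i\|_\infty\,\max_i\|a_i^{-1}\|_\infty .$$
When the $a_i$ are all equal, this is Theorem A.

**Example.** The matrix criterion respects products, whereas the scalar one does not. Let $V(x)=\sum_iv(x_i)$ with $v(y)=y^4/4-y^2/8$, and let $\omega(y)=1+e^{-y^2}$. With $s=y^2$,
$$2v''\omega-\omega''+v'\omega'=6s-\tfrac12+e^{-s}\big(\tfrac32+\tfrac52s-2s^2\big)\ge6s-\tfrac12+\tfrac32(1-s)-2s\ge1 .$$
So $W=\operatorname{diag}(\omega(x_i))$ gives a log-Sobolev inequality with constant $8$ in every dimension.

On the other hand, for any smooth $a>0$ and $g=1/a$,
$$-\int\chi^2\,\frac{Lg}g=\int\big(2\chi\nabla\chi\cdot\nabla\log g-\chi^2|\nabla\log g|^2\big)\le\int|\nabla\chi|^2 .$$
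Letting $R\to\infty$ shows that $\kappa_a\le2\int\rho=6\int\min_ix_i^2-\frac12$. This is negative for large $d$, and then no choice of $a$ satisfies the hypothesis of Theorem A.

### 3.2 Removing the bound on the gradient of the weight

**Theorem 3.** *Inequality (2) holds for every positive $C^2$ function $w=O(1+|x|^2)$ that satisfies (1). In particular, Theorem A holds without the assumption that $|\nabla a|$ is bounded.*

*Proof.* Fix $0<\gamma\le2/K^2$, and note that $\gamma<1$. Put
$$Y=w\nabla q-q\nabla w,\qquad z=\sqrt q\,|\nabla w|/w.$$
Integrating (6) against $\chi^2w^{-\gamma}$ instead of $\chi^2$ gives
$$\int\chi^2w^{-\gamma}q+\frac d{dt}\int\chi^2w^{1-\gamma}q\le\int w^{-\gamma}\Big[\chi^2\Big(\gamma\,\frac{Y\cdot\nabla w}w-2wD\Big)-2\chi\nabla\chi\cdot Y\Big]. \tag{8}$$
By (5) and the choice of $\gamma$,
$$\gamma\,\frac{Y\cdot\nabla w}w-2wD\le w\big(\gamma K\sqrt D\,z-\gamma z^2-2D\big)\le-w\Big(D+\frac\gamma2z^2\Big).$$
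Also $|Y|\le w\sqrt q\,(K\sqrt D+z)$, so
$$2\chi|\nabla\chi||Y|\le\chi^2w\Big(D+\frac\gamma2z^2\Big)+\Big(K^2+\frac2\gamma\Big)|\nabla\chi|^2\,wq .$$
Thus the right-hand side of (8) is at most
$$\Big(K^2+\frac2\gamma\Big)\int|\nabla\chi|^2w^{1-\gamma}q\le O(R^{-2\gamma})\int q,$$
with an implied constant independent of $t$. Integrating in time and letting $R\to\infty$ gives
$$\int_0^\infty\!\!\int w^{-\gamma}q\;dt\le\int w^{1-\gamma}q_0 .$$
Let $\gamma\to0$, using Fatou's lemma on the left and the compact support of $q_0$ on the right. This gives $E\le\int wq_0$, and we conclude as in Step 3. $\blacksquare$

## Appendix: sources for (F1)–(F3)

**(F1).** The semigroup of a Dirichlet form preserves positivity [FOT, Theorem 1.4.1]. It fixes constants, because they lie in $H^1(\mu)$ and have zero energy.

**(F2).** This is the spectral theorem. The limit as $t\to\infty$ is the projection onto $\ker L$, which consists of the functions with zero gradient, that is, the constants.

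**(F3).** By the spectral theorem, $t\mapsto u_t$ is smooth from $(0,\infty)$ into $\operatorname{Dom}(L^k)$ for every $k$. Since $\nabla V\in C^1$, interior elliptic regularity applies in the following form: if $g\in H^1_{\rm loc}$ and $Lg\in W^{j,r}_{\rm loc}$, with $j\in\{0,1\}$ and $2\le r<\infty$, then $g\in W^{j+2,r}_{\rm loc}$ [GT, Theorem 8.8, Lemma 9.16, Theorem 9.19]. Iterating this with the Sobolev embedding gives $\operatorname{Dom}(L^k)\subset W^{3,r}_{\rm loc}$ for large $k$. The inclusion is continuous by the closed graph theorem.
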